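\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newtheorem{manualtheoreminner}{Theorem}
\newenvironment{manualtheorem}[1]{%
	\renewcommand\themanualtheoreminner{#1}%
	\manualtheoreminner
}{\endmanualtheoreminner}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\dmu}{\,d\mu}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of sharp stability for the (B)-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Putterman recently showed that if an even $1$-log-concave measure has deficit at most $\delta$ in the infinitesimal form of the Gaussian (B)-inequality, and $\delta$ is small, then its covariance matrix satisfies $\Tr(\Sigma(I-\Sigma)) \le C\delta$ with $C$ independent of the dimension. He also proved a companion estimate for the strong (B)-inequality. We derive both results from one upper bound on the variance of a quadratic form. Its proof applies Bochner's inequality first to linear functions and then to the form itself, and joins the two by Cauchy-Schwarz. We obtain $C = 2$ in both theorems, for every $\delta$ and every centered $1$-log-concave measure, and we improve the order of the estimate for the strong (B)-inequality to the optimal one.
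\end{abstract}

\maketitle

\section{Introduction}
Let $n \ge 1$, and write $\gamma$ for the standard Gaussian probability measure on $\R^n$. A set $K \subset \R^n$ is symmetric if $K = -K$. A probability measure on $\R^n$ is $1$-log-concave if it has a log-concave density relative to $\gamma$, and centered if its barycenter is the origin.

Answering a question of Banaszczyk (see \cite{L02}), Cordero-Erausquin, Fradelizi and Maurey \cite{CFM04} proved the following.

\begin{theorem}[Strong (B)-theorem]\label{thm:B}
If $K \subset \R^n$ is a symmetric convex set and $A$ is a symmetric matrix, then $\gamma(e^{tA}K)$ is a log-concave function of $t \in \R$.
\end{theorem}

The case $A = I$ is called the (B)-theorem. An earlier proof by Brascamp and Lieb \cite{BL75} long went unnoticed; it is presented in \cite[Appendix]{CE25}.

Herscovici, Livshyts, Rotem and Volberg \cite{HLRV23} determined the equality cases in Theorem \ref{thm:B}. They also showed that near-equality in the (B)-theorem forces the inradius of $K$ to be very large or very small, with thresholds depending on $n$. Putterman \cite{P26} then found dimension-free estimates by measuring the covariance in place of the inradius. The purpose of this note is to give a short proof of his results.

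\subsection{The reduction to a variance inequality}\label{subsec:reduction}
For a $1$-log-concave measure $\mu$ and a symmetric matrix $A$, put $f_A(x) = \inp{x}{Ax}$ and define the \emph{deficit}
$$\delta_\mu(A) = \frac12 \int |\nabla f_A|^2 \dmu - \Var_\mu(f_A) = 2\int |Ax|^2\dmu - \Var_\mu(f_A).$$
We recall from \cite{CFM04, HLRV23, P26} how this quantity arises. Let $\phi$ be an even log-concave function whose support has nonempty interior, such as the indicator of a symmetric convex body, and set
$$Z(t) = \int \phi(e^{-tA}x)\,d\gamma(x), \qquad d\mu_t(x) = \frac{\phi(e^{-tA}x)}{Z(t)}\,d\gamma(x).$$
The measures $\mu_t$ are even and $1$-log-concave. The substitution $x = e^{tA}y$ gives
$$Z(t) = (2\pi)^{-n/2} e^{t \Tr A}\int \phi(y)\, e^{-|e^{tA}y|^2/2}\,dy.$$
The first two $t$-derivatives of $|e^{tA}y|^2/2$ are $f_A(x)$ and $2|Ax|^2$, and therefore $(\log Z)''(t) = -\delta_{\mu_t}(A)$. By Taylor's theorem, for any $s < t$ there is an $r \in (s,t)$ with
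\begin{equation}\label{eq:reduction}
\log \frac{Z\left(\frac{s+t}{2}\right)}{\sqrt{Z(s)Z(t)}} = \frac{(t-s)^2}{8}\,\delta_{\mu_r}(A).
\end{equation}
So Theorem \ref{thm:B} amounts to the nonnegativity of the deficit, and a stability estimate amounts to a lower bound for it.

\subsection{Results}
Here are the two main theorems of \cite{P26}.

\begin{theorem}[{Putterman \cite[Theorems 4 and 5]{P26}}]\label{thm:putterman}
There are universal constants $c, C > 0$ such that the following hold for every even $1$-log-concave measure $\mu$, with $\Sigma$ its covariance matrix.
\begin{enumerate}
\item[(i)] If $\delta_\mu(I) \le \delta$ for some $\delta \in (0,c)$, then $\Tr(\Sigma(I-\Sigma)) \le C\delta$.
\item[(ii)] If $A$ is symmetric and $\delta_\mu(A) \le \delta$, then $\|A(I-\Sigma)\Sigma^{1/2}\|_{HS}^2 \le C\delta$.
\end{enumerate}
\end{theorem}

We prove a single inequality which contains both.

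\begin{theorem}\label{thm:main}
If $\mu$ is a centered $1$-log-concave measure with covariance matrix $\Sigma$, then for every symmetric matrix $A$,
\begin{equation}\label{eq:main}
\Tr\big(A^2\Sigma(I-\Sigma)\big) \le 2\,\delta_\mu(A).
\end{equation}
\end{theorem}

Taking $A = I$ gives Theorem \ref{thm:putterman}(i), with $C = 2$ and no restriction on $\delta$. Since $0 \le \Sigma \le I$ (see \S\ref{sec:prelims}), we have $\Sigma(I-\Sigma)^2 \le \Sigma(I-\Sigma)$, and hence
$$\|A(I-\Sigma)\Sigma^{1/2}\|_{HS}^2 = \Tr\big(A\Sigma(I-\Sigma)^2A\big) \le \Tr\big(A\Sigma(I-\Sigma)A\big) \le 2\,\delta_\mu(A).$$
This gives Theorem \ref{thm:putterman}(ii), again with $C = 2$. It also shows that the factor $I - \Sigma$ there can be replaced by $(I-\Sigma)^{1/2}$, which is the optimal power (see \S\ref{sec:quadratic}).

Combining \eqref{eq:main} with \eqref{eq:reduction}, we get the corresponding statement for convex sets and log-concave functions.

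\begin{corollary}\label{cor:global}
In the setting of \S\ref{subsec:reduction}, suppose that $s < t$ and $Z\left(\frac{s+t}{2}\right) \le (1+\epsilon)\sqrt{Z(s)Z(t)}$. Then for some $r \in (s,t)$, the covariance matrix $\Sigma_r$ of $\mu_r$ satisfies
$$\Tr\big(A^2\Sigma_r(I-\Sigma_r)\big) \le \frac{16\,\epsilon}{(t-s)^2}.$$
\end{corollary}

\subsection{Outline of the argument}
The proof in \cite{P26} assumes that the deficit is small and tracks the consequences. Stability estimates for the Poincar\'e inequality and then for its even version lead to (ii). To pass from (ii) to (i), the eigenvalues of $\Sigma$ above $\frac12$ are treated separately, using approximate eigenfunctions, a singular value decomposition and a minimax principle.

None of these steps is needed if one bounds $\Var_\mu(f_A)$ directly. Let $L$ be the Laplacian associated to $\mu$, and let $\ell_i(x) = (Ax)_i$. Bochner's inequality for $L^{-1}\ell_i$ bounds the vector field $\tau_i = \nabla L^{-1}\ell_i$ in terms of $\Sigma$. Bochner's inequality for $L^{-1}(f_A - \int f_A \dmu)$ gives
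$$\Var_\mu(f_A) \le \sum_{i=1}^n \int \left(\ell_i^2 + |\tau_i|^2\right)\dmu.$$
Substituting the first bound into the second yields \eqref{eq:main}.

Both steps have close antecedents. The first is the computation behind Klartag's improved Lichnerowicz inequality \cite{K23}. Klartag performs it for an eigenfunction and Putterman \cite[Proposition 5]{P26} for an approximate one, whereas we perform it for a linear function. The second is a variant, with the curvature term retained, of the $H^{-1}$-inequality of Klartag \cite[Lemma 1]{K09} and Barthe and Klartag \cite[Proposition 10]{BK20}. For $A = I$, the $\tau_i$ are the rows of the Stein kernel of Courtade, Fathi and Pananjady \cite{CFP19}. The general plan of inserting an $L^2$ bound for a Stein kernel into the $H^{-1}$-inequality also appears, with a different kernel, in recent work on isotropic log-concave measures \cite{CK26, L26}. Our contribution is the observation that these two steps suffice for sharp stability.

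The standard background is proved in \S\ref{sec:prelims}. The two steps are carried out in \S\ref{sec:linear} and \S\ref{sec:quadratic}.

\section{Preliminaries}\label{sec:prelims}

\subsection*{Notation}
We write $\norm{\cdot}$ for the $L^2(\mu)$ norm of a scalar-, vector- or matrix-valued function, using the Euclidean norm $|\cdot|$ on vectors and the Hilbert-Schmidt norm $\|\cdot\|_{HS}$ on matrices. The Jacobian matrix of a vector field $F$ is $DF$, and $\Cov_\mu(g,h) = \int gh \dmu - \int g\dmu \int h \dmu$.

\subsection*{Smooth $1$-log-concave measures}
It is enough to prove Theorem \ref{thm:main} for measures with a smooth, positive density. Indeed, let $X$ have law $d\mu = \phi\,d\gamma$, let $Y$ be an independent standard Gaussian vector, and put $X_\eta = \sqrt{1-\eta}\,X + \sqrt{\eta}\,Y$ for $\eta \in (0,1)$. The law of $X_\eta$ is centered and has a smooth, positive density. Relative to $\gamma$, this density is
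$$x \mapsto \int \phi\big(\sqrt{1-\eta}\,x + \sqrt{\eta}\,y\big)\,d\gamma(y),$$
which is log-concave by Pr\'ekopa's theorem that marginals of log-concave functions are log-concave \cite{P73}. Both sides of \eqref{eq:main} are polynomials in the moments of order at most four, and $X_\eta \to X$ in $L^4$ as $\eta \to 0$. So \eqref{eq:main} passes to the limit.

We therefore assume that $d\mu = e^{-V}dx$, with $V$ smooth and $\nabla^2 V \ge I$. Let $H^1(\mu)$ be the Hilbert space of functions in $L^2(\mu)$ whose weak gradient is in $L^2(\mu)$; it contains all polynomials. We use the classical $L^2$ method (cf.\ \cite{CFM04}) in the following form, in which $F$ stands for $\nabla L^{-1}(g - \int g\dmu)$.

\begin{proposition}[Bochner's inequality]\label{prop:bochner}
To each $g \in L^2(\mu)$ one can associate a vector field $F$, with components in $H^1(\mu)$, such that
\begin{gather}
\Cov_\mu(g,h) = \int \inp{F}{\nabla h}\dmu \quad \text{for all } h \in H^1(\mu), \label{eq:ibp}\\
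\norm{F}^2 + \norm{DF}^2 \le \Var_\mu(g). \label{eq:bochner}
\end{gather}
\end{proposition}

\begin{proof}
For $u \in C_c^\infty(\R^n)$ let $Lu = -\Delta u + \inp{\nabla V}{\nabla u}$. Integration by parts gives $\int (Lu)h\dmu = \int\inp{\nabla u}{\nabla h}\dmu$ for $h \in H^1(\mu)$; in particular $Lu$ has mean zero. Since $\nabla Lu = L\nabla u + \nabla^2V\,\nabla u$,
$$\norm{Lu}^2 = \norm{\nabla^2u}^2 + \int\inp{\nabla^2V\,\nabla u}{\nabla u}\dmu \ge \norm{\nabla^2 u}^2 + \norm{\nabla u}^2.$$
Thus \eqref{eq:ibp} and \eqref{eq:bochner} hold for $g = Lu$ and $F = \nabla u$.

The functions $Lu$ are dense among the mean-zero functions in $L^2(\mu)$. To see this, let $w \in L^2(\mu)$ be orthogonal to all of them. By elliptic regularity $w$ is smooth and $Lw = 0$, so $\norm{\nabla(\chi w)} = \norm{w\nabla\chi}$ for every $\chi \in C_c^\infty(\R^n)$. Taking $\chi = 1$ on $\{|x| \le R\}$ with $|\nabla\chi| \le 1/R$, and letting $R \to \infty$, shows that $w$ is constant.

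Given $g$, choose $u_k \in C_c^\infty(\R^n)$ with $Lu_k \to g - \int g\dmu$ in $L^2(\mu)$. The last display, applied to $u_k - u_m$, shows that $\nabla u_k$ converges componentwise in $H^1(\mu)$. Its limit $F$ satisfies \eqref{eq:ibp} and \eqref{eq:bochner}.
\end{proof}

For $g \in H^1(\mu)$, taking $h = g$ gives $\Var_\mu(g) \le \norm{F}\norm{\nabla g} \le \Var_\mu(g)^{1/2}\norm{\nabla g}$. This is the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Var_\mu(g) \le \norm{\nabla g}^2,
\end{equation}
which for linear $g$ says that $\Sigma \le I$.

\section{The estimate for linear functions}\label{sec:linear}

\begin{lemma}\label{lem:linear}
Let $\theta \in \R^n$, and let $\tau$ be the vector field associated to $x \mapsto \inp{x}{\theta}$ by Proposition \ref{prop:bochner}. Then
$$\norm{\tau}^2 \le \tfrac12\inp{\theta}{\Sigma\theta} + \tfrac12|\Sigma\theta|^2.$$
\end{lemma}

\begin{proof}
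Taking $h$ in \eqref{eq:ibp} to be each coordinate function, we find $\int \tau \dmu = \Sigma\theta$. Now apply \eqref{eq:poincare} to the components of $\tau$, and then use \eqref{eq:bochner}:
\[
\norm{\tau}^2 - |\Sigma\theta|^2 \le \norm{D\tau}^2 \le \inp{\theta}{\Sigma\theta} - \norm{\tau}^2. \qedhere
\]
\end{proof}

\section{Passing to quadratic forms}\label{sec:quadratic}
Gaussian measures show how much one can hope for. If $0 < \Sigma \le I$, then $\nu = \mathcal N(0,\Sigma)$ is $1$-log-concave and $\Var_\nu(f_A) = 2\Tr(A\Sigma A\Sigma)$, so
\begin{equation}\label{eq:gaussian}
\delta_\nu(A) = 2\Tr(A^2\Sigma) - 2\Tr(A\Sigma A\Sigma).
\end{equation}
When $A$ commutes with $\Sigma$, this equals $2\Tr(A^2\Sigma(I-\Sigma))$. For all such pairs, then, \eqref{eq:main} is sharp up to a factor of $4$. We now recall the theorem and prove it.

\begin{manualtheorem}{\ref{thm:main}}
If $\mu$ is a centered $1$-log-concave measure with covariance matrix $\Sigma$, then $\Tr\big(A^2\Sigma(I-\Sigma)\big) \le 2\,\delta_\mu(A)$ for every symmetric matrix $A$.
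\end{manualtheorem}

\begin{proof}
Let $e_1, \ldots, e_n$ be the standard basis and put $\ell_i(x) = \inp{x}{Ae_i}$. Then $\partial_i f_A = 2\ell_i$ and $\sum_i \norm{\ell_i}^2 = \Tr(A^2\Sigma)$. Let $\tau_i$ be the vector field associated to $\ell_i$ by Proposition \ref{prop:bochner}, and let $F = (F_1,\ldots,F_n)$ be the one associated to $f_A$.

As $\ell_i$ has mean zero, \eqref{eq:ibp} with $g = \ell_i$ and $h = F_i$ reads
$$\int \ell_iF_i\dmu = \int\inp{\tau_i}{\nabla F_i}\dmu.$$
We apply \eqref{eq:ibp} with $g = h = f_A$, and use this identity to rewrite half of the result:
\begin{equation}\label{eq:split}
\Var_\mu(f_A) = 2\sum_{i=1}^n\int \ell_iF_i\dmu = \sum_{i=1}^n\int\big(\ell_iF_i + \inp{\tau_i}{\nabla F_i}\big)\dmu.
\end{equation}
By Cauchy-Schwarz,
$$\Var_\mu(f_A)^2 \le \left(\norm{F}^2 + \norm{DF}^2\right)\sum_{i=1}^n\left(\norm{\ell_i}^2 + \norm{\tau_i}^2\right).$$
The first factor is at most $\Var_\mu(f_A)$ by \eqref{eq:bochner}. Hence, by Lemma \ref{lem:linear} with $\theta = Ae_i$,
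\begin{equation}\label{eq:variance}
\Var_\mu(f_A) \le \sum_{i=1}^n\left(\norm{\ell_i}^2 + \norm{\tau_i}^2\right) \le \frac32\Tr(A^2\Sigma) + \frac12\Tr(A^2\Sigma^2).
\end{equation}
Therefore
\[
\delta_\mu(A) = 2\Tr(A^2\Sigma) - \Var_\mu(f_A) \ge \frac12\Tr\big(A^2\Sigma(I-\Sigma)\big). \qedhere
\]
\end{proof}

\begin{remark}
The same proof gives a little more when $A$ and $\Sigma$ do not commute. Let $T$ be the matrix with rows $\tau_i$, so that $\int T\dmu = A\Sigma$. The matrix $DF$ is a limit of Hessians and is thus symmetric, so only the symmetric part of $T$ contributes to \eqref{eq:split}. By Jensen's inequality, the antisymmetric part has squared norm at least
$$\tfrac14\|A\Sigma - \Sigma A\|_{HS}^2 = \tfrac12\Tr(A^2\Sigma^2) - \tfrac12\Tr(A\Sigma A\Sigma),$$
and this amount may be subtracted from the right-hand side of \eqref{eq:variance}. In view of \eqref{eq:gaussian}, the result is
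$$\delta_\mu(A) \ge \tfrac14\,\delta_{\mathcal N(0,\Sigma)}(A).$$
That is, the deficit of $\mu$ is at least a quarter of the deficit of the Gaussian with the same covariance.
\end{remark}

\end{document}
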